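# Two-Stage Freezing of Interfaces in One-Dimensional Small World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Ising model on a small-world ring with a low density $p$ of short-cuts, quenched to zero temperature, freezes in two separate stages. The first ends at times of order $p^{-2}$, on a plateau whose correlation function we obtain in closed form. The second lasts a time of order $p^{-2}\ln(1/p)$ and converges to an explicit majority process on a tree. This process also gives the final state of the finite network, which never reaches consensus. The results establish the $1/p$ law and the data collapse found numerically by Boyer and Miramontes, and they correct the freezing time suggested by that work.

---

A few random short-cuts are enough to change the collective behavior of a lattice [1]. At equilibrium they favor order: an Ising ring with short-cuts is ferromagnetic at low temperature, however small their density [2].

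After a quench they have the opposite effect. Boyer and Miramontes [3] observed that zero-temperature coarsening on the ring stops at a domain size proportional to $1/p$, and that the frozen correlation functions collapse onto one curve. They pictured the frozen state as a pure chain stopped at time $p^{-2}$, and noted that the two scaling functions differ. Later simulations found freezing on related networks [4,5]. Rigorous results concern other graphs: the dynamics fails to order on sparse Erdős–Rényi graphs [6], and it fixates on the infinite 3-regular tree [7,8], where Damron and Sen [9] described the final clusters. To our knowledge, the scaling law on the ring has not been proved, and no scaling function has been derived.

In this work we determine the limit $p\to0$ of the one-dimensional quench on the scale $p^{-2}$ and at all later times, including infinite time on a finite network. We find a second, logarithmically slower relaxation, which removes at least a quarter of the interfaces left by the first.

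We use the model of Ref. [3]. Each of the $N$ sites of a ring adds, independently with probability $p$, a short-cut to a uniformly chosen site. The spins $S_i=\pm1$ start independent and unbiased. Each site has a Poisson clock of rate 1. When it rings, the spin follows the majority of its neighbors, and a fair coin settles ties.

A *pin* is a site with a short-cut (an "influent" node in Ref. [3]). It is *simple* if it has only one, whose other end is its *partner*. A short-cut, or link, is *like* or *unlike* according as its two spins agree or not. An *interval* is the stretch between consecutive pins, and a *wall* is a bond of the ring with opposite spins. We write

$$\ell=\frac1{2p},\qquad \Lambda=\ln\ell,\qquad t_s=s\,\ell^2\Lambda,\qquad C(r,t)=\langle S_0(t)S_r(t)\rangle .$$

The average includes the network, and $t=\infty$ denotes the limit at fixed $N$.

For $p=0$ the walls are annihilating random walks, and $C\simeq\operatorname{erfc}(r/2\sqrt t)$ [10]. For $p>0$, a simple pin with an unlike link lets a wall through, and its link becomes like. A pin with a like link reflects walls, and it flips only if both of its bonds carry a wall at once. The distances of two walls from the pin form a planar random walk, which needs a time of order $\ell^2\ln\ell$ to hit the origin. This produces the second time scale.

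The second stage is described by the following *tree process*. Take the 3-regular tree in which each vertex has a left neighbor, a right neighbor and a partner. The left–right edges form infinite *lines* and carry independent exponential lengths of mean 1. Initially each *pair* of partners receives one unbiased sign, independently of the other pairs. A vertex $v$ whose line edges have lengths $a_v,a_v'$ has a clock of rate

$$\gamma_v=\frac{\pi}{4\,a_va_v'} .\tag{1}$$

When it rings, $v$ follows the majority of its three neighbors. Then, instantly, every vertex that disagrees with its partner and with a line neighbor flips, until no such vertex remains. We call the resulting state *settled*.

In a settled state, a ring flips $v$ only if $v$ agrees with its partner $u$ and disagrees with both line neighbors. The instant flips then take place on the line of $u$:

- If $u$ agrees with both line neighbors, there are none.
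- If it agrees with neither, $u$ alone flips.
- If it agrees with one, $u$ flips, followed by the consecutive vertices with unlike links on that side.

Lemmas 4 and 5 show that the process is well defined and has a final state. Lay one line on the real axis, with its vertices at the points of a unit Poisson process. At time $s\in[0,\infty]$, put a uniformly placed wall between any two consecutive vertices that disagree. Let $G_s(x)$ be the mean product of the signs at $0$ and $x$, and let $\rho_s$ be the density of walls, so that $G_s(x)=1-2\rho_sx+o(x)$.

**Theorem.** *Fix $x>0$ and put $r=\lfloor x\ell\rfloor$. Let $N\to\infty$ and then $p\to0$.*

*(a) For $t=\tau\ell^2$ with $\tau>0$, $C(r,t)\to F_\tau(x)$. This is the probability that two coalescing standard Brownian motions, started at $0$ and $x$ and stopped on the points of a unit Poisson process, are at the same place at time $\tau$.*

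*(b) For $\ell^2\ll t\ll\ell^2\Lambda$,*

$$C(r,t)\to F(x)=2E_3(x)+\int_0^xE_2(u)E_2(x-u)\,du,\tag{2}$$

*where $E_n(x)=\int_1^\infty e^{-xz}z^{-n}dz$.*

*(c) For $t=t_s$ with $0<s<\infty$, $C(r,t)\to G_s(x)$.*

*(d) The final state obeys*

$$\lim_{s\to\infty}\ \limsup_{p\to0}\ \limsup_{N\to\infty}\ \sup_{t_s\le t\le\infty}|C(r,t)-G_\infty(x)|=0 .$$

*Moreover, for every $\varepsilon>0$ there is an $s$ such that the following holds for all small $p$, with probability tending to 1 as $N\to\infty$. At most a fraction $\varepsilon$ of the pins ever flip after $t_s$, and the fraction of plus pins stays within $\varepsilon$ of $1/2$ forever after.*

*(e) One has $G_0=F$, and $|G_s(x)|\le Ke^{-cx}$ with constants $K,c>0$ independent of $s$ and $x$. The wall densities satisfy*

$$\rho_0=\frac12,\qquad \frac{3\sqrt5-5}{20}\le\rho_\infty\le\frac38 .\tag{3}$$

The mean domain length of the limiting pattern is thus $1/p$ on the plateau, and between $4/(3p)$ and $5.9/p$ in the end. Since $\rho_\infty<\rho_0$, the freezing time is of order $p^{-2}\ln(1/p)$. Both $F$ and $G_\infty$ are functions of $pr$ alone, which proves the collapse.

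We begin the proof with *finite systems*. Take a finite connected set of pairs of the tree, called free, and hold each adjacent pair at a prescribed sign. Replace each line edge $e$ that touches a free vertex by an interval of $n_e$ bonds, where $n_e/\ell\to a_e\in(0,\infty)$. Run the Ising dynamics from independent unbiased spins on the sites that are not held. Constants $K,c$ may depend on this geometry, and "w.h.p." means with probability tending to 1 as $\ell\to\infty$. Put

$$\omega=\ln\Lambda,\qquad T_1=\ell^2/\omega^2,\qquad T_2=\ell^2/\omega,\qquad b=\ell^2\Lambda^{1/2}.$$

A site that is not a pin copies each of its two neighbors at rate $1/2$. Tracing these copies backward in time gives coalescing random walks, which we stop at pins or at time 0. A spin equals the spin found where and when its walk stops. This is the usual voter model duality [11].

Call a configuration *clear* if it has at most $\omega^2$ walls, none of them within distance $\ell/\Lambda^2$ of a pin.

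**Lemma 1.** *Starting from any clear configuration, w.h.p. no free pin has walls on both of its bonds at any time up to $3b$.*

*Proof.* Walls are never created, so we may label them. Fix a free pin $v$ and two walls, and let $R=\frac12\min n_e$. Within distance $R$ of $v$, the distance of a wall from $v$ is a reflected random walk on $\{\frac12,\frac32,\dots\}$. This holds whether or not $v$ lets the wall through, since passing does not change the distance. Different walls are moved by independent copying events. So, while its norm is below $R$, the vector of the two distances is a simple random walk on $(\mathbb Z+\frac12)^2$, folded into a quadrant and killed if either wall is annihilated.

A planar walk started at distance $d$ from the center reaches the four central points before leaving the disc of radius $R$ with probability at most $K(1+\ln(R/d))/\ln R$ [12].

Begin an attempt when the norm is at most $R/2$, and end it when the norm reaches $R$. The first attempt succeeds with probability at most $K\omega/\Lambda$, and each later one with probability at most $K/\Lambda$. Each attempt has conditional probability at least $1/2$ of being the last or of lasting a time $c\ell^2$. The mean number of attempts before $3b$ is therefore at most $K\Lambda^{1/2}$. Summing over pins and pairs of walls gives the bound $K\omega^4(\omega+\Lambda^{1/2})/\Lambda\to0$. ∎

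On the event of Lemma 1, like links stay like, and a pin can flip only by turning an unlike link into a like one. We now show that the links all become like before the pins on a line feel each other.

**Lemma 2.** *W.h.p., at time $T_2$ all links are like and there are at most $\omega^2$ walls, and no pin flips during $[T_2,2b]$.*

*Take finitely many sites, each either a free pin or at distance at least $c\ell$ from all pins. Suppose that no two are partners or lie within $c\ell$ of each other on a line. Then their spins at time $T_2$ are asymptotically independent and unbiased.*

*Proof.* We first find a time at which the configuration is clear. Consider the backward walks from the two ends of a bond at distance $j$ from the nearest pin. Without stopping, their meeting time $\theta$ satisfies $P(\theta>t)\le K/\sqrt t$. By Kolmogorov's inequality, one of them travels a distance $j$ before meeting the other with probability at most

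$$P(\theta>j^2)+Kj^{-2}\langle\min(\theta,j^2)\rangle\le K/j .$$

Hence

$$P(\text{wall on the bond at time }t)\le K/\sqrt t+K/(j+1).\tag{4}$$

The mean number of walls and unlike links at time $T_1/2$ is thus at most $K\Lambda$. This number never increases, and every flip of a pin lowers it. So the mean number of later pin flips is at most $K\Lambda$.

Cut $[T_1/2,T_1]$ into windows of length $\Delta=T_1/\Lambda^2$. One of these deterministic windows, say $[t_*-\Delta,t_*]$, contains a pin flip with probability at most $K/\Lambda$. Let $Q$ be the event that it contains none.

On $Q$, a bond carries no wall at $t_*$ if its two walks meet, or stop at the same pin, within time $\Delta$. Their gap is a simple random walk started at 1, jumping at rate at least 1 until it reaches $0$ or $n_e$. Therefore

$$P(Q,\ \text{wall on the bond at time }t_*)\le K/\sqrt\Delta .\tag{5}$$

Use (5) for $j\le\sqrt\Delta=\ell/(\omega\Lambda)$ and (4) otherwise. The mean number of walls on $Q$ is then at most $K\omega$. By (5), the mean number within $\ell/\Lambda^2$ of a pin is at most $K\omega/\Lambda$. So the configuration at $t_*$ is clear w.h.p., and Lemma 1 applies from $t_*$ on.

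It remains to exclude that the link of a pin $v$ stays unlike throughout $[t_*,T_2]$. On that event, up to the exception in Lemma 1, $v$ does not flip, so it agrees with both line neighbors at each of its rings. Attach to each ring an independent choice of line neighbor. Then $v$ acts as a copying site during this period, and backward walks may be continued through it.

Fix $k$, and start such walks from $v$ at the times $t^{(i)}=T_1\omega^{i/k}$, $1\le i\le k$. During $[0,t_*]$ the $i$th walk lies at a distance of order $\sqrt{t^{(i)}}$ from $v$, with fluctuations of the smaller order $\sqrt{T_1}$. Also $\sqrt{T_2}\ll\ell$. So w.h.p. the walks avoid $v$ before $t_*$, avoid the other pins, and end at $k$ distinct sites. The initial spins at these sites all agree with probability $2^{1-k}$. As $k$ is arbitrary, all links are like at $T_2$ w.h.p. Lemma 1 then forbids pin flips until $2b$.

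For independence, let $R'=\ell/\omega^{1/4}\gg\sqrt{T_2}$. Start backward walks at time $T_2$ at distance $R'/2$ on both sides of each chosen site, and of its partner if it has one. W.h.p. they move less than $R'/4$, and no other backward walk can cross them. Each chosen spin then equals its value in the dynamics restricted to distance $R'$ from the site and its partner. These restricted dynamics are independent and symmetric under spin reversal. ∎

The slow stage now reduces to a hitting problem with almost exponential waiting times, in the spirit of Ref. [13].

**Lemma 3.** *W.h.p. no pin flips between $T_2$ and any given time $o(\ell^2\Lambda)$. For fixed $s>0$, the signs of the pins at $t_s$ converge in law to those of the tree process at time $s$, with the same lengths and held pairs. W.h.p. no pin flips during $[t_s-b,t_s]$, and each interval contains at most one wall at $t_s$.*

*Proof.* While the ends of an interval are fixed, two walls in it survive together for a time $t$ with probability at most $Ke^{-ct/\ell^2}$. A single wall is a reflected walk, whose law approaches the uniform one at the same rate, as between two opposed zealots [14]. By Lemma 2, the state at time $2b$ is thus within $o(1)$, in total variation, of a *relaxed* state. By this we mean settled signs, one uniform wall in each interval with disagreeing ends, and no other walls.

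Start from a relaxed state and hold all pins fixed, so that the walls are independent and stationary. Consider the free pins that have a wall in both adjacent intervals. For such a pin $v$, call *mark* a ring at which both walls touch $v$, and let $\theta_v$ be the time of the first mark. The true dynamics agrees with this one until $\min_v\theta_v$, when the marked pin flips.

By the method of images, a reflected walk on $n$ bonds started at one end is back there at time $u$ with probability $(1+o(1))\sqrt{2/(\pi u)}$ for $1\ll u\ll n^2$. This probability is always at most $K(u^{-1/2}+1/n)$, and that of being at the other end is at most $K/n$. The mean number of further marks at $v$ within a time $t$ after a mark is therefore

$$g(t)=(1+o(1))\int_1^{\ell^2}\frac{2\,du}{\pi u}=(1+o(1))\frac{4\Lambda}{\pi},\qquad \ell^2\le t\le b .$$

If the intervals of $v$ have $n$ and $n'$ bonds, the mean number of marks in time $t$ is $t/(nn')$. Conditioning on the first mark gives, for $\ell^2\le t\le b$,

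$$\frac{t}{nn'\,(1+g(t))}\le P(\theta_v\le t)\le\frac{t+\ell^2}{nn'\,(1+g(\ell^2))}.\tag{6}$$

In particular $P(\theta_v\le b)=(1+o(1))\gamma_v\Lambda^{-1/2}$, with $\gamma_v$ as in (1).

Let $v'\neq v$. At time $\theta_v$, one wall of $v'$ is uniform and independent of everything else. The other is either uniform too, or at the far end of its interval. The mean number of marks at $v'$ in the next $2b$ is thus at most $Kb/\ell^2$. Dividing by $g(\ell^2)$ as in (6), we find that $v$ and $v'$ are both marked before $b$ with probability $O(1/\Lambda)$.

Cut $[0,t_s]$ into about $s\Lambda^{1/2}$ blocks of length $b$, separated by gaps of length $\ell^2\Lambda^{1/4}$. The blocks can be coupled to independent stationary blocks, with total error at most $K\Lambda^{1/2}e^{-c\Lambda^{1/4}}$. By (6), some gap contains a mark with probability at most $K\Lambda^{-1/4}$. Hence, in units of $\ell^2\Lambda$, the time and place of the first mark converge to those of the first ring among independent clocks of rates $\gamma_v$.

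At $\theta_v$ the walls not adjacent to $v$ are uniform. So w.h.p. the configuration just after the flip is clear. By Lemma 1, the only pin flips in the next $3b$ are passages of a wall through a pin with an unlike link. Let $u$ be the partner of $v$. Its link has just become unlike, and no other pin with an unlike link borders an interval containing a wall. There are three cases:

- If neither interval of $u$ contains a wall, nothing happens.
- If both do, one wall passes $u$. The two are then enclosed between like links and annihilate.
- If one does, its wall passes $u$ and then each consecutive pin with an unlike link.

These are exactly the instant flips of the tree process. Each step takes a mean time $O(\ell^2)$, so w.h.p. all are completed within time $b$. After a further time $b$, the state is again within $o(1)$ of a relaxed one.

The number of transitions is bounded, since each lowers the energy, so we may iterate. As $b=o(\ell^2\Lambda)$, and the limit almost surely has no jump at a fixed time, all the claims follow. ∎

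To remove the boundary we must control the infinite tree process. Its rates are unbounded and its instant flips have unbounded range, so we adapt Harris's percolation construction [15].

**Lemma 4.** *Fix $s<\infty$. Almost surely each vertex $v$ has a finite set of pairs $D(v)$, determined by the lengths and clocks, with two properties. The history of $v$ on $[0,s]$ is the same in all finite versions of the tree process in which $D(v)$ is free, and depends only on the initial signs in $D(v)$. Each pair belongs to finitely many of the sets $D(v)$.*

*Proof.* Call a pair *quiet* if neither of its clocks rings in $[0,s]$. A quiet pair stays like and never flips. Quiet vertices cut the lines into *segments*. Alternate vertices of a line are quiet independently, with positive probability. So $j$ given consecutive vertices lie in one segment with probability at most $q^j$, for some $q<1$.

Cut $[0,s]$ into windows of length $\delta$. In a given window, call a segment *hot* if a clock rings at one of its vertices or at one of their partners. Only vertices of hot segments can flip. Join two hot segments if a link connects them. During the window, a cluster of hot segments evolves according to its own clocks and to the starting signs of its vertices and their neighbors.

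An infinite cluster would contain an infinite path of hot segments on distinct lines. Say the $i$th is entered and left at vertices $j_i\ne0$ steps apart. These two vertices lie in one hot segment with probability at most $\min(q^{|j_i|},\eta)$. Here $\eta$ is the probability that a given vertex lies in a hot segment, and $\eta\to0$ as $\delta\to0$.

This event involves only the $i$th line and the lines linked to it. Events whose indices are congruent modulo 3 are therefore independent. The probability that a path of $m$ segments starts at a given vertex is at most

$$\Big[\sum_{j\ne0}\min(q^{|j|},\eta)^{1/3}\Big]^m,$$

which tends to 0 with $m$ if $\delta$ is small. All clusters are thus finite. We obtain $D(v)$ by adding clusters and their neighbors through the finitely many windows. ∎

Lemma 4 defines the infinite process. Since all its rules involve only nearest neighbors, a vertex that does not flip decouples the branches attached to it.

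The process is also monotone in the initial signs. A majority update is monotone, and it cannot flip $v$ in opposite directions in two ordered states. After a flip to minus, the instant flips form the closure under the monotone rule "turn minus if the partner and a line neighbor are minus". This rule does nothing to a settled state. The same holds for plus.

The tree is a Cayley graph of $\mathbb Z*\mathbb Z_2$, and the process is invariant under this group. We can therefore use the mass transport principle [16]: under any invariant rule for sending nonnegative mass between vertices, the mean mass sent by a vertex equals the mean mass it receives.

A *chain* is a maximal path of equal signs whose vertices each agree with exactly two neighbors. The first part of the next lemma is a form of the energy argument of Ref. [7]. The second has a counterpart for the ordinary dynamics in Ref. [9], but needs its own proof here.

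**Lemma 5.** *The mean number $f$ of flips of a vertex is finite, and $f+\rho_\infty\le1/2$. In the final state, almost surely, every vertex agrees with at least two neighbors and every chain is finite.*

*Proof.* Put a token on each edge whose ends disagree. Initially there is half a token per vertex on average. Every flip follows a strict majority. Either it destroys three tokens, or it destroys one and moves another to the third edge, the choice being made by a fixed order on the three edges.

Let each flip send unit mass to the left end of the initial edge of a token that it destroys. Let each final wall do the same for the token it holds. Each token is used at most once, so $f+\rho_\infty\le1/2$. In particular a final state exists. A vertex that disagreed with two neighbors in this state would flip at its next ring.

No infinite chain has an endpoint, since that endpoint could be sent infinite mass. Suppose that with positive probability the root $o$ lies on a doubly infinite chain, of sign plus say. Let $z$ be the third neighbor of $o$.

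Initial plus pairs percolate, because their branching number is $3/2$. Every branch of the tree therefore contains an infinite plus ray. Setting finitely many pairs to plus at time 0 then places $z$ on a doubly infinite plus path, and such a path never flips. By countability, one deterministic finite set of pairs does this with positive probability, jointly with the chain event. Run the modified process with the same clocks. Its law is absolutely continuous with respect to the original one. By monotonicity, $o$ now ends up agreeing with all three neighbors.

Let $s$ be an integer later than the last flip of $o$ in the original process. In both directions, infinitely many vertices of the chain make their last flip before $s$. Otherwise an outermost one could be sent infinite mass. By Lemma 4, the two processes differ at time $s$ at finitely many vertices. Choose a vertex of the chain, beyond all of these, that no longer flips after $s$.

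By monotonicity this vertex stays plus in both processes, so the branch behind it evolves identically in both. The modified final state thus contains an infinite chain that does not pass through $o$. That chain has an endpoint, a contradiction. ∎

We can now prove the theorem. As $N\to\infty$, each site has a Bernoulli($p$) number of outgoing short-cuts and a Poisson($p$) number of incoming ones. As $p\to0$, the pairs within $D$ steps of the pins surrounding $[0,r]$ therefore consist w.h.p. of simple pins and form a piece of the tree. Their spacings, divided by $\ell$, converge to those of unit Poisson processes.

The Ising dynamics is monotone [11]. So the true spins lie between those of the two finite systems whose surrounding pairs are held at minus and at plus. Two ordered signs whose means differ by $\delta$ are unequal with probability $\delta/2$. It thus suffices to show that the two systems have the same limit as $\ell\to\infty$ and then $D\to\infty$. We may do so for fixed lengths and average afterwards. The same comparison applies around a typical pin.

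*Proof of (a) and (b).* Trace the walks from $0$ and $r$ back from $t$ to $T_2$. They are independent of the earlier history, and by Lemma 3 the pins are constant meanwhile w.h.p. By the invariance principle, the walks converge to the stopped coalescing Brownian motions. If they end at the same site, the two spins are equal. Otherwise Lemma 2 makes the spins asymptotically independent and unbiased. This proves (a).

In (b) both walks are stopped w.h.p., so we need the probability that they stop at the same pin. Let $a,a'$ be the exponential distances from $[0,x]$ to the nearest pins outside it.

- With no pin inside, the probability is $1-x/(a+x+a')$.
- With one pin inside, at $u$, it is $\frac{a}{a+u}\cdot\frac{a'}{a'+x-u}$.
- With more pins inside, it vanishes.

Put $h(u)=\int_0^\infty ae^{-a}(a+u)^{-1}da=e^uE_2(u)$. Averaging gives

$$F(x)=e^{-x}\Big[1-xh(x)+\int_0^xh(u)h(x-u)\,du\Big].$$

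This is (2), because $2E_3(x)=e^{-x}-xE_2(x)$. ∎

*Proof of (c).* By Lemma 3, w.h.p. the pins are constant during $[t_s-b,t_s]$, and both backward walks stop within that time. A walk stops at a given end of its interval with a probability linear in its starting point. Walks in one interval do not cross, and walks in different intervals are independent. The signs they read are therefore distributed as with one uniform wall per disagreeing interval. Lemmas 3 and 4 now give (c). The same identification gives $G_0=F$. ∎

*Proof of (d).* We must exclude an avalanche at times that grow with $N$. At time $t_s$, form a graph $\Gamma$ on all pins of the finite network. Its edges are the like links and the wall-free intervals that join two simple pins, so its degrees are at most 3.

Repeatedly remove vertices of degree at most 1, and call what remains the *core*. No pin of the core, and no site of its intervals, can be the first of them to flip, since each has a strict majority among them. So the core is frozen forever.

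Let $m$ be the number of vertices of degree at most 1 in $\Gamma$. Let $m_k$ be the number in chains of more than $k$ vertices, a chain now being a component of the vertices of degree 2. Let $\nu_i$ be the number of removed vertices whose original degree is $i$. Each removal deletes at most one edge, so

$$\nu_1+2\nu_2+3\nu_3\le2(\nu_0+\nu_1+\nu_2+\nu_3),$$

which gives $\nu_3\le2m$. The first vertex removed from a chain is adjacent to a removed vertex of degree 1 or 3. So at most $\nu_1+3\nu_3\le7m$ chains are affected, and

$$\#\{\text{pins outside the core}\}\le(3+7k)\,m+m_k .\tag{7}$$

At fixed $p$ and time, a spin depends on a bounded neighborhood, up to an arbitrarily small probability. The neighborhoods of two random sites are disjoint with probability tending to 1 as $N\to\infty$. Hence $m$ and $m_k$, divided by the number of pins, converge in probability to constants. Likewise the fraction of plus pins at $t_s$ converges to $1/2$.

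As $p\to0$, Lemmas 3 and 4 identify the two constants with the corresponding probabilities for the tree process at time $s$. By Lemma 5, the first tends to 0 as $s\to\infty$. The second tends to the probability that the root lies in a final chain of more than $k$ vertices, which is small for large $k$. Choosing $k$ and then $s$, we make (7) smaller than any fraction $\varepsilon$ of the pins. This proves the second claim of (d).

Next fix a large $M>x$. By translation invariance, some pin within $M\ell$ of the origin lies outside the core with probability at most $KM\varepsilon$. The pins enclosing $[0,r]$ lie within that distance, except with probability $Ke^{-(M-x)}$.

Outside these events, for every $t\ge t_s+b$, the backward walks from $0$ and $r$ w.h.p. stop on frozen pins before reaching time $t_s$. They are independent of the history up to $t_s$. Therefore

$$|C(r,t)-G_s(x)|\le KM\varepsilon+Ke^{-(M-x)}+o(1),$$

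uniformly in such $t$, including $t=\infty$. Since $G_s\to G_\infty$ by Lemma 5, the first claim follows. ∎

*Proof of (e).* Clearly $\rho_0=1/2$. With probability $1/8$, the four vertices $v-2,\dots,v+1$ of a line initially read $++-+$ or its reverse in sign. One of $v-1,v,v+1$ must then flip at some time. These triples are disjoint for different $v$, so $f\ge1/8$. Lemma 5 gives $\rho_\infty\le3/8$.

Let $y$ be the probability that initially no infinite ray of the sign of a vertex leaves it through a given line edge. It is the smallest positive root of $y=(1+y^3)/2$, so $y=(\sqrt5-1)/2$. Call a vertex *anchored* if such a ray leaves through its link. Given the signs on a line, its vertices are anchored independently, with probability $1-y^2=y$.

A run of equal signs with two anchored vertices meets a doubly infinite path of that sign, so part of it never flips. Runs have length $j$ with probability $2^{-j}$. Each therefore has this property independently, with probability

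$$\alpha=1-\sum_{j\ge1}2^{-j}\big[(1-y)^j+jy(1-y)^{j-1}\big]=1-3y^3=7-3\sqrt5 .$$

Runs have density $1/2$ and alternate in sign. Two successive runs with the property have opposite signs with probability $1/(2-\alpha)$. Hence

$$\rho_\infty\ge\frac{\alpha}{2(2-\alpha)}=\frac{3\sqrt5-5}{20}.$$

Finally, group the vertices to the right of the origin in consecutive twos. Call a group a *barrier* if both vertices have the same sign and are anchored. Groups are barriers independently, with probability $y^2/2$, and barriers never flip.

Suppose that two barriers lie in $(0,x)$. Reverse all initial signs from the second barrier onward, together with the attached branches. This preserves the law and the barriers. It leaves the sign at $0$ unchanged and reverses the sign at $x$, at all times. So $|G_s(x)|$ is at most the probability of fewer than two barriers in $(0,x)$, which is at most $Ke^{-cx}$. ∎

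The proof also shows that the mixing of opinions across short-cuts is not monotone in time. By Lemmas 2 and 3, the fraction of unlike links tends to zero on the plateau. In the final state it is positive. Indeed, with positive probability a vertex disagrees with both line neighbors, while these two and its partner lie on doubly infinite paths of constant sign that avoid it. The vertex then flips, and its link stays unlike forever.

In conclusion, coarsening on a small-world ring stops twice. At times of order $p^{-2}$, almost all short-cuts join agreeing spins, the pairs carry independent signs, and the correlation function is (2). Its tail is exponential up to slower factors, whereas that of the pure chain is Gaussian. A slower rearrangement then gives up some of the agreement between distant partners in exchange for larger domains, and it ends without consensus. In social terms, a population that looks settled can still lose a finite share of its boundaries.

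The two time scales differ only by a logarithm, so they should overlap at moderate $p$. We have characterized $G_\infty$ through the tree process but have not found it in closed form. Our argument is one-dimensional and does not address the exponent $2/3$ proposed in Ref. [3] for the square lattice.

---

[1] M. E. J. Newman and D. J. Watts, Phys. Rev. E **60**, 7332 (1999).

[2] A. Barrat and M. Weigt, Eur. Phys. J. B **13**, 547 (2000).

[3] D. Boyer and O. Miramontes, Phys. Rev. E **67**, 035102 (2003); cond-mat/0210352.

[4] C. P. Herrero, *Zero-temperature Glauber dynamics on small-world networks*, arXiv:0910.0740.

[5] S. Biswas and P. Sen, *Effect of the nature of randomness on quenching dynamics of Ising model on complex networks*, arXiv:1109.6260.

[6] O. Häggström, Physica A **310**, 275 (2002).

[7] S. Nanda, C. M. Newman and D. L. Stein, in *On Dobrushin's Way*, Amer. Math. Soc. Transl. Ser. 2, Vol. 198 (2000), p. 183.

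[8] C. D. Howard, J. Appl. Probab. **37**, 736 (2000).

[9] M. Damron and A. Sen, *Zero-temperature Glauber dynamics on the 3-regular tree and the median process*, arXiv:1904.11625.

[10] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[11] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chaps. III and V.

[12] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chap. 6.

[13] D. J. Aldous, Stoch. Proc. Appl. **13**, 305 (1982).

[14] M. Mobilia, A. Petersen and S. Redner, *On the role of zealotry in the voter model*, arXiv:0706.2892.

[15] T. E. Harris, Adv. Math. **9**, 66 (1972).

[16] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 8.
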